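\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\one{\mathbf 1}
\def\cala{\mathcal A}
\def\calc{\mathcal C}
\def\cale{\mathcal E}
\def\calh{\mathcal H}
\def\cali{\mathcal I}
\def\calo{\mathcal O}
\def\cals{\mathcal S}
\def\calz{\mathcal Z}
\def\fg{\mathfrak g}
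\def\fL{\mathfrak L}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\sH{\mathsf H}
\def\pf{\noindent\underbar{Proof}. }

\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\bf THE TRANSGRESSION THEOREM FOR QUANTUM GROUPS}\\
\vspace{0.5cm}
{\bf \large The basic cohomology of the Weil algebra is free}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
Dubois-Violette and Landi attached a Weil algebra to every Hopf algebra and left open its basic cohomology and its Cartan map. We prove that the classical theorems of Hopf, Chevalley and Cartan hold for every semisimple complex Hopf algebra and for $U_q(\fg)$ with $q$ transcendental, with any connected finite-dimensional bicovariant calculus. The basic cohomology of the Weil algebra is a free graded commutative algebra. The de Rham cohomology of the Woronowicz exterior algebra is the free graded commutative algebra on its primitive elements. The Cartan map is an isomorphism from the generators of the first onto the generators of the second. As applications we compute the de Rham cohomology of the groups $S_4$ and $S_5$ and describe the stable intersection homology of Hurwitz spaces.
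\end{abstract}

\newpage
\tableofcontents
\parskip 1ex
\newpage

\section{Introduction}

Our subject is the Chern-Weil theory of Hopf algebras. Its model is a group of three theorems due to Hopf, Samelson, Koszul, Chevalley and Cartan \cite{car}, \cite{ghv}. For a reductive Lie algebra $\fg$, the cohomology $H(\fg)$ is the exterior algebra on its primitive elements, the basic cohomology of the Weil algebra $W(\fg)$ is a polynomial algebra, and the Cartan map matches the two spaces of generators. Dubois-Violette and Landi \cite{dvl} constructed the Weil algebra $W(\calh)$ of a Hopf algebra $\calh$ and showed that its cohomology and invariant cohomology are trivial. They left the basic cohomology, the Weil homomorphism and the Cartan map for a sequel. We show that all three classical theorems survive for semisimple Hopf algebras and for Drinfeld-Jimbo quantum groups at transcendental $q$.

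We attach a Weil algebra $W$ to each bicovariant calculus. For semisimple $\calh$ the largest calculus gives the basic cohomology of $W(\calh)$. The role of $H(\fg)$ is taken by the cohomology of the exterior algebra $\Gamma$ of Woronowicz \cite{wor}. Our main result, Theorem \ref{main}, assumes that $H^0(\Gamma)=\C$. It states that, with $P$ the space of primitive elements of $H(\Gamma)$, there are isomorphisms of graded algebras
\[
H(\Gamma)\simeq \Sym(P),\qquad H_B(W)\simeq \Sym(P[-1]),
\]
and that the Cartan map identifies the indecomposables of $H_B(W)$ with $P$. Thus there are no relations between universal characteristic classes, and every primitive class is represented by a Chern-Simons form. The algebras $\Gamma$ and $W$ are far from commutative, and in general no presentation of $\Gamma$ is known.

Universal characteristic classes of quantum principal bundles were defined by \DJ ur\dj evi\'c \cite{dur}, and \S\ref{weilhom} is close to his construction. Noncommutative operations of Lie algebras are treated in \cite{am}. The structure of $H(\Gamma)$ was determined for the $N^2$-dimensional calculi on $GL_q(N)$ and $SL_q(N)$ by Sch\"uler \cite{sch} and by Heckenberger and Sch\"uler \cite{hs}. In these cases all bi-invariant forms are closed, which is the fact on which the classical proofs rest. As observed in \cite{hs}, this fails for the orthogonal and symplectic quantum groups, for which a few Betti numbers were found by computer. Among finite groups, $S_3$ is treated in \cite{mr}, and $H^1$ is computed for $S_4$ and $S_5$ in \cite{maj}. We obtain the whole cohomology for these two groups. It is that of $GL_2\times SL_3$ and of $GL_4\times SL_5$.

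The proof has three parts. Kapranov and Schechtman \cite{ks}, extending \cite{etw}, related braided exterior algebras to intersection cohomology on symmetric powers of $\C$. We show that rotation of the plane corresponds to a cyclic structure of the kind introduced by Connes and Moscovici \cite{cm}. The hard Lefschetz theorem then forces the Hodge-to-de Rham spectral sequence to degenerate. Next, an argument of Bogomolov-Tian-Todorov type shows that two graded differential Lie algebras, attached to the exterior algebra and to its dual, are homotopy abelian. The first makes transgressive classes commute to all orders, and the second does the same for classes in the dual. Finally, an induction on the degree plays these two facts against each other.

The ground field is $\C$. We write $\Sym(E)$ for the free graded commutative algebra on a graded space $E$, and $E[-1]$ for $E$ with cohomological degrees raised by one. Duals of graded objects are graded duals. The Koszul rule is in force, and we write $\pm$ for signs which depend only on degrees and play no role. Coproducts are written $\Delta h=h^{(1)}\otimes h^{(2)}$, and $\ad(h)g=S(h^{(1)})gh^{(2)}$. The reduced bar and cobar constructions are denoted by $\BAR$ and $\Cob$. The {\sl suspension} $\sigma:H^{m+1}(\Cob C)\to H^m(C)$ takes the component of length one of a cocycle. It kills products and its values are primitive.

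\section{The Weil algebra of a bicovariant calculus}

In this section we recall the objects involved and express the basic cohomology as the cohomology of a cobar construction.

\subsection{Calculi and their exterior algebras}\label{calculi}

The Hopf algebra $\calh$ will be of one of the following two kinds.
\begin{itemize}
\item[(A)] $\calh$ is finite-dimensional and semisimple. It is then cosemisimple and $S^2=I$, by the theorem of Larson and Radford.
\item[(B)] $\calh=U_q(\fg)$ with $\fg$ simple and $q$ transcendental. We adjoin the group-like elements given by the weight lattice and by the center of the simply connected group. A module means a sum of finite-dimensional modules of type 1.
\end{itemize}
In both cases modules are semisimple. Let $\calo$ be the Hopf algebra of their matrix coefficients.

A {\sl calculus} is a finite-dimensional subspace $V\subset\calh$ such that
\[
1\notin V,\qquad \Delta V\subset V\otimes\calh,\qquad \ad(\calh)V\subset V .
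\]
The elements $v-\varepsilon(v)$ form the tangent space of a bicovariant calculus on $\calo$ \cite{wor}, \cite[Ch.~14]{kls}. The calculus is {\sl connected} if $V$ acts through $\varepsilon$ on no nontrivial simple module. For a right module $X$ we have the module isomorphism
\begin{equation}
c_{X,V}:X\otimes V\to V\otimes X,\qquad x\otimes v\mapsto v^{(1)}\otimes xv^{(2)} .
\label{half}
\end{equation}
These maps make $V$ an object of the Drinfeld center of the category of right modules.

All finite-dimensional bicovariant calculi arise in this way. In case (A) a tangent space $\mathfrak t$ comes from $V=(\C1+\mathfrak t)\cap V_{\max}$, where $V_{\max}$ is the kernel of the integral $\calh\to\C$. The calculus $V_{\max}$ is connected. In case (B), by \cite{bs}, one has
\begin{equation}
V\simeq\oplus_i\, M_i^\ast\otimes M_i
\label{BS}
\end{equation}
with simple modules $M_i$. On each summand $\varepsilon$ is the evaluation, and $c_{X,V}$ braids $X$ over one factor and under the other, up to a central character. Such a calculus is connected exactly when some $M_i$ is nontrivial.

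Let $K=\oplus_nK_n$ be the quotient of $T(V)$ by the kernels of the antisymmetrizers built from $c_{V,V}$. Write $y_v\in K_1$ for the generator given by $v\in V$. Then $\cale=\calh\otimes K$ is a graded differential Hopf algebra, with
\begin{equation}
y_vh=h^{(1)}y_{\ad(h^{(2)})v},\quad \Delta y_v=y_{v^{(1)}}\otimes v^{(2)}+1\otimes y_v,\quad \partial y_v=v-\varepsilon(v),\quad \partial h=0 .
\label{E}
\end{equation}
Its dual $\Gamma=\calo\otimes K^\ast$ is the exterior algebra of Woronowicz, and $H(\Gamma)$ is the {\sl de Rham cohomology} of the calculus. Connectedness means that $H^0(\Gamma)=\C$.

\subsection{Operations and connections}

An {\sl operation along $V$} is a graded differential $\calh$-module algebra $\Omega$, with action $h\mapsto L_h$, together with operators $i_v$ of degree $-1$, linear in $v\in V$, such that
\[
di_v+i_vd=L_v-\varepsilon(v),\qquad i_vL_h=L_{h^{(1)}}i_{\ad(h^{(2)})v},
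\]
\begin{equation}
i_v(\omega\eta)=i_{v^{(1)}}(\omega)L_{v^{(2)}}(\eta)+(-1)^{|\omega|}\omega\, i_v(\eta).
\label{leib}
\end{equation}
The horizontal subalgebra $\Omega_H$ is the common kernel of the $i_v$. Its invariant part is the basic subalgebra $\Omega_B$, with cohomology $H_B(\Omega)$. A {\sl connection} is a linear map $\alpha:V^\ast\to\Omega^1$ with
\[
i_v\alpha(\psi)=\psi(v),\qquad L_h\alpha(\psi)=\alpha(\psi\circ\ad(h)).
\]
The initial operation with connection is the {\sl Weil algebra} $W=W(\calh,V)$, the tensor algebra on $V^\ast\oplus dV^\ast$.

In case (A) the operations along $V_{\max}$ are the $\calh$-operations of \cite{dvl}. Since $\calh^\ast=V_{\max}^\ast\oplus\C\varepsilon$, the algebra $W(\calh)$ of \cite{dvl} is obtained from $W(\calh,V_{\max})$ by freely adjoining a basic 1-form and its differential.

The assignment $h\mapsto L_h$, $y_v\mapsto i_v$ makes $W$ an $\cale$-module algebra. Indeed the relations of $K$ generate a Hopf ideal, so it is enough that they kill $\C\oplus V^\ast\oplus dV^\ast$. This is clear in degrees at least 3. A quadratic relation $x$ satisfies $\partial x=0$, hence $x\cdot d\psi=d(x\cdot\psi)=0$. The same argument applies to $W(\calh)$ and to the free product $W\ast W$.

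\subsection{The Weil homomorphism and the Cartan map}\label{weilhom}

A connection on $\Omega$ induces the {\sl Weil homomorphism} $H_B(W)\to H_B(\Omega)$. Let $\rho:W\to\Gamma$ be the chain map for which $\rho(w)(x)$ is the component of degree zero of $x\cdot w$, for $x\in\cale$. It kills the basic elements of positive degree. Since $W$ is acyclic, a closed basic element of positive degree has the form $dw$. The {\sl Cartan map} is
\[
\gamma:H^{m+1}_B(W)\to H^m(\Gamma),\qquad \gamma[dw]=[\rho(w)]\qquad (m\geq1).
\]

\begin{proposition}\label{cobar}
There is an isomorphism of algebras $H_B(W)\simeq H(\Cob\Gamma)$ under which $\gamma=\pm\sigma$. The Weil homomorphism does not depend on the connection. In case $\mathrm{(A)}$ the inclusion $W(\calh,V_{\max})\subset W(\calh)$ is an isomorphism in basic cohomology.
\end{proposition}

\pf Let $\Omega$ be $W$, $W\ast W$ or $W(\calh)$. Choose a graded $\calh$-linear projection $\pi:\Omega\to\Omega_H$ and consider the $\cale$-linear map
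\[
\Omega\to\Hom_\calh(\cale,\Omega_H)=\Omega_H\otimes K^\ast,\qquad \omega\mapsto(x\mapsto\pi(x\cdot\omega)).
\]
It is injective, because every nonzero graded submodule meets $\Omega_H$. Let $\eta\in\Omega_H$. By (\ref{leib}), the image of $\eta\,\alpha(\psi_1)\cdots\alpha(\psi_k)$ vanishes on $K_n$ for $n>k$. On $K_k$ it is $\pm\eta$ times the composite of the antisymmetrizer with $\psi_1\otimes\dots\otimes\psi_k$. These composites span $K_k^\ast$, so the map is onto by induction on $k$. Thus $\Omega$ is coinduced from $\calh$ and is an injective $\Gamma$-comodule.

Consider the cobar complex $\oplus_p\,\Omega\otimes(\Gamma/\C)^{\otimes p}$ with its cup product. The subalgebra $\Omega_B$ is quasi-isomorphic to it because $\Omega$ is injective. So is the subalgebra $\Cob\Gamma$, because $H(\Omega)=\C$. The resulting isomorphism $H_B(\Omega)\simeq H(\Cob\Gamma)$ is natural in $\Omega$, which gives the last assertion. Naturality also shows that the two inclusions $W\to W\ast W$ agree in basic cohomology. This gives the second assertion, since two connections on an operation define a morphism from $W\ast W$.

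Finally, let a basic cocycle of $W$ differ from a cocycle $z_1+z_2+\cdots$ of $\Cob\Gamma$ by the coboundary of $w_0+w_1+\cdots$, where the index is $p$. The component $p=0$ says that the basic cocycle is $dw_0$. Applying the augmentation of $W$ to the component $p=1$ gives $[z_1]=\pm[\rho(w_0)]$. $\qed$

\section{Calculi in tensor categories}

In this section we restate the problem in terms of the category of modules alone. This will allow us to approximate $U_q(\fg)$ by fusion categories, which need not come from Hopf algebras.

\subsection{Definitions}

Let $\calc$ be a semisimple tensor category, in which we allow infinite direct sums; we refer to \cite{egno} for the terminology. We write $X_I=\Hom(\one,X)$, and also view $X_I$ as a direct summand of $X$. A {\sl calculus in $\calc$} is an object $V$ of the center $\calz(\calc)$ together with a morphism $\theta:V\to\one$ of $\calc$. It is {\sl connected} if
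\begin{equation}
(\theta\otimes I)c_{X,V}-I\otimes\theta:X\otimes V\to X
\label{conn}
\end{equation}
is nonzero for every simple $X\not\simeq\one$. The calculi of \S\ref{calculi} are examples, with $\theta=\varepsilon|_V$. We shall constantly use that $c_{X,V}$ is natural for all morphisms of $\calc$ in the variable $X$. For instance
\begin{equation}
(f\otimes g)c_{V,V}=g\otimes f\qquad\text{for all } f,g:V\to\one .
\label{fg}
\end{equation}

Define $K$ as before. We give $K_n$ the {\sl weight} $n$ and the homological degree $n$. Then $K$ is a graded Hopf algebra in $\calz(\calc)$, the Nichols algebra of $V$ placed in odd degree. The iterated coproduct $K_n\to V^{\otimes n}$ is injective, and the dual $\Lambda=K^\ast$ is the Nichols algebra of $V^\ast$. Extend $\theta$ by zero to $K$. Its convolution square vanishes by (\ref{fg}).

Left $K$-comodules in $\calc$ form a monoidal category, in which $K$ is an algebra. For a comodule $N$, the map $F\mapsto\varepsilon F$ is a bijection from colinear maps $N\to K$ onto morphisms $N\to\one$. Let $\ell:N\to N$ be the coaction followed by $\theta\otimes I$. It commutes, in the graded sense, with colinear maps. The map $r=(I\otimes\theta)\Delta$ is a colinear derivation of $K$, and $\ell^2=r^2=0$.

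For an object $X$ with trivial coaction, we give $X\otimes K^{\otimes p}$ the differential
\begin{equation}
\partial=\ell-r ,
\label{partial}
\end{equation}
where $r$ acts on the factors $K$ by the Leibniz rule. On $X\otimes K_1$ it is the map (\ref{conn}). If $N$ is one of these complexes and $N_0$ is the same object with trivial coaction, then
\begin{equation}
\partial_{N\otimes K}=\partial_N\otimes I+\partial_{N_0\otimes K} .
\label{split}
\end{equation}
On $K$ itself $\partial$ is a coderivation, and on $K_I$ it is also a derivation. So $\Lambda_I=K_I^\ast$ is both a graded differential algebra and a graded differential coalgebra. As an algebra it is the algebra of colinear endomorphisms of $K$. We put
\[
\sH=H(\Lambda_I),\qquad \sH^\ast=H(K_I).
\]

\subsection{Reduction to invariant forms}

\begin{lemma}\label{kun}
Let the calculus be connected. For every simple $X\not\simeq\one$ the complexes $X\otimes K$ and $\Hom(X,K)$ are acyclic. The inclusions $K_I^{\otimes p}\subset K^{\otimes p}$ are quasi-isomorphisms.
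\end{lemma}

\pf For $g:X\to X'\otimes K$ let $\tilde g=(I\otimes m)(g\otimes I):X\otimes K\to X'\otimes K$, where $m$ is the product. Since $I\otimes m$ commutes with $\partial$, formula (\ref{split}) and naturality give $[\partial,\tilde g]=\widetilde{\partial g}$.

For simple $X\not\simeq\one$ the map (\ref{conn}) has a section $g:X\to X\otimes V$. Then $\tilde g$ is a contracting homotopy of $X\otimes K$, and $f\mapsto\pm\tilde f g$ is one of $\Hom(X,K)$. This also proves the last assertion for $p=1$.

For $p>1$ put $N=K^{\otimes(p-1)}$. By (\ref{split}), the subcomplex $N_I\otimes K$ of $N\otimes K$ is the ordinary tensor product of complexes. Filter the quotient by the weight of $N$. The graded pieces are sums of complexes $X\otimes K$ with $X\not\simeq\one$ simple, so the quotient is acyclic. We conclude by induction on $p$. $\qed$

In the situation of \S\ref{calculi} the complex $X\otimes K$ is $X\otimes_\calh\cale$, and $\Lambda_I$ is the space of bi-invariant forms in $\Gamma$. The lemma says that the other isotypic components of the $\calh$-bimodule $\Gamma$ are acyclic; for the standard calculi on classical quantum groups this is proved in \cite{hs}. The inclusion $\Lambda_I\to\Gamma$ preserves products and the projection $\Gamma\to\Lambda_I$ preserves coproducts. With Proposition \ref{cobar} we get, for a connected calculus,
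\begin{equation}
H(\Gamma)=\sH,\qquad H_B(W)=H(\Cob\Lambda_I),\qquad \gamma=\pm\sigma .
\label{reduce}
\end{equation}

\subsection{The graded differential Lie algebra $\fL(K)$}\label{lie}

Put $\bar K=K/\one$. Let $\fL(K)$ be the span of the homogeneous colinear maps $F:\bar K^{\otimes p}\to K$ with $p\geq1$. If $F$ lowers weights by $n$, we give it the weight $n$ and the cohomological degree $n+p-1$. One has $p\leq n$, and each weight space is finite-dimensional. The Hochschild differential $\delta$ and the Gerstenhaber bracket make $\fL(K)$ a graded differential Lie algebra; for ordinary Hopf algebras compare \cite{fs}.

The derivation $r$ is a Maurer-Cartan element of $\fL(K)$. Let $\fL^\theta$ be the same Lie algebra with differential $\delta+[r,\cdot]$. Under $F\mapsto f=\varepsilon F$, the differential $\delta$ becomes the transpose of the bar differential. Moreover $\varepsilon r=\theta=\varepsilon\ell$ gives $\varepsilon[r,F]=\pm f\partial$.

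Suppose now that the calculus is connected. By Lemma \ref{kun}, restriction to the $K_I^{\otimes p}$ is a quasi-isomorphism
\begin{equation}
\C\oplus\fL^\theta[-1]\longrightarrow\Cob\Lambda_I .
\label{Lcob}
\end{equation}
The suspension is induced by the projection $\fL^\theta\to\Lambda_I$ onto the component $p=1$. This projection is a homomorphism of graded differential Lie algebras, for the commutator of $\Lambda_I$.

We also see that $\sH$ is a connected graded Hopf algebra. Indeed, by Lemma \ref{kun}, the coproduct of a class $F$ is characterized by the equation $Fm=m(F^{(1)}\otimes F^{(2)})$ in the cohomology of colinear maps $K\otimes K\to K$. This equation is multiplicative in $F$.

\section{Vanishing of the brackets}\label{vanish}

In this section $\calc$ is a spherical fusion category and $V\in\calz(\calc)$ has trivial twist. We prove that $\fL(K)$ is homotopy abelian.

\subsection{A cyclic complex}

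The pivotal structure gives rotations $\tau:\Hom(\one,X\otimes X')\to\Hom(\one,X'\otimes X)$. They are natural in both variables, a tensor product may be rotated one factor at a time, and a full turn is the identity. Hence the usual formulas make the spaces $\Hom(\one,K^{\otimes(p+1)})$ a cyclic vector space. For $X'=V$, naturality shows that $\tau$ differs from composition with $c_{X,V}$ only by the twist of $V$. So here the two are equal.

Let $C_p\subset\Hom(\one,K^{\otimes(p+1)})$ be the subspace of colinear maps. By the fundamental theorem on Hopf modules, applying $\varepsilon$ to the first factor gives a bijection
\begin{equation}
C_p\simeq\Hom(\one,K^{\otimes p}).
\label{hopfmod}
\end{equation}

\begin{proposition}\label{degen}
The $C_p$ form a cyclic subspace. The canonical map $HH(C)\to HC(C)$ from its Hochschild homology to its cyclic homology is injective.
\end{proposition}

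Granting the first assertion, (\ref{hopfmod}) turns the Hochschild boundary into the bar differential, so that $HH_p(C)=\Tor^K_p(\one,\one)_I$.

\subsection{Rotation of the plane}\label{geom}

Fix a weight $n\geq1$. For a space $T$ write $T^{(n)}$ for its $n$-th symmetric power, and $\Conf_n(T)\subset T^{(n)}$ for the configurations of distinct points. Put $Y=\C^{(n)}$. The braid group acts on $L_n=\Hom(\one,V^{\otimes n})$, which is thus a local system on $\Conf_n(\C)$. Let $\cali$ be its intersection complex on $Y$, normalized to restrict to $L_n$ in degree zero. We use the following results.
\begin{itemize}
\item[(a)] Let $J$ be a union of $p+1$ disjoint open arcs. Then $H_c^\ast(J^{(n)},\cali)$ is concentrated in degree $n$. The natural map from $H^n_c(\Conf_n(J),L_n)$, which is the weight $n$ part of $\Hom(\one,T(V)^{\otimes(p+1)})$, identifies it with the weight $n$ part of the quotient $\Hom(\one,K^{\otimes(p+1)})$.
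\item[(b)] The weight $n$ part of $\Tor^K_p(\one,\one)_I$ is isomorphic to $IH^{n-p}(Y,L_n)$.
\item[(c)] The braid group representations of a braided fusion category, such as $\calz(\calc)$, are semisimple \cite{god}. For unitary categories this is immediate.
\item[(d)] The hard Lefschetz theorem holds for the intersection cohomology of a projective variety with coefficients in a semisimple local system \cite{moc}.
\end{itemize}
Statements (a) and (b) come from the theorem of Kapranov and Schechtman that the factorizable perverse sheaf of a Nichols algebra is the intersection complex \cite[\S3.3]{ks}. Statement (a) is the Verdier dual of their description of its sections with real supports, and (b) is their Corollary 3.3.5.

\noindent\underbar{Proof of Proposition \ref{degen}}. Weight zero is trivial, so we work in weight $n$. Let $D$ be the closed unit disc and $Y'=Y\setminus D^{(n)}$.

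{\sl Step 1: the cone.} The full twist acts on $L_n$ as $\tau^n=I$. Hence $L_n$ is equivariant for the rotation action of $S^1$. We claim that
\begin{equation}
IH_\ast(Y,Y')\to IH_\ast^{S^1}(Y,Y')\quad\text{is injective.}
\label{cone}
\end{equation}
The argument is the usual one for cones, see \cite{bl}. Replace $Y'$ by $Y^\circ=Y\setminus\{0\}$ and pass to cohomology with the dual coefficients. The module $IH^\ast_{S^1}(Y^\circ)$ over $H^\ast(BS^1)=\C[u]$ is the $S_n$-invariant part of an intersection cohomology of $\mathbb P^{n-1}$. By (c) and (d), it is generated in degrees $\leq n-1$, and $u$ is injective in degrees $\leq n-2$.

By the cone formula, $IH^j(Y)=0$ for $j\geq n$. For $j\leq n-1$, restriction from $Y$ to $Y^\circ$ is bijective, both equivariantly and not. The Gysin sequence of $Y^\circ$ now shows that $IH^\ast_{S^1}(Y)\to IH^\ast(Y)$ is onto, so $IH^\ast_{S^1}(Y)$ is free over $\C[u]$. It maps onto $IH^\ast_{S^1}(Y^\circ)$, so it contains $IH^\ast_{S^1}(Y,Y^\circ)$. The latter therefore has no torsion and maps onto $IH^\ast(Y,Y^\circ)$. This is dual to (\ref{cone}).

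{\sl Step 2: the disc with marked points.} Let $\Sigma\subset S^1$ have $p+1$ points, and let $J_0,\dots,J_p$ be the complementary arcs in cyclic order. Put
\[
\Phi_\Sigma=H^\ast_c((D\setminus\Sigma)^{(n)},\cali).
\]
By (a), restriction to the closed subsets $(S^1\setminus\Sigma)^{(n)}$ and $(J_1\cup\dots\cup J_p)^{(n)}$ gives maps, in weight $n$,
\begin{equation}
\Phi_\Sigma\longrightarrow\Hom(\one,K^{\otimes(p+1)})\xrightarrow{\ \varepsilon\otimes I\ }\Hom(\one,K^{\otimes p}).
\label{restr}
\end{equation}
The composite is bijective. Indeed, the complement of the second subset consists of the divisors with $a\geq1$ points in $J_0\cup\mathrm{int}(D)\simeq\mathbb R\times[0,\infty)$. For fixed $a$, translating these points upwards exhibits this set as a product with $[0,\infty)$, and each half-line stays in one diagonal stratum. So its compactly supported cohomology vanishes. The same holds for the extension by zero of $L_n$. Hence $H^n_c(\Conf_n(D\setminus\Sigma),L_n)$ maps onto $\Phi_\Sigma$.

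Restrict a class in this last group to $\Conf_n(S^1\setminus\Sigma)$. The result has zero coboundary in the adjacent stratum $\mathrm{int}(D)\times\Conf_{n-1}(S^1\setminus\Sigma)$. This coboundary is the signed sum of the $n$ ways of lifting one point into the disc and carrying it to the first position. We orient the plane so that it reads
\[
\textstyle\sum_{i=1}^n(-1)^{i-1}c_{V^{\otimes(i-1)},V}\otimes I:\ T(V)^{\otimes(p+1)}\to V\otimes T(V)^{\otimes(p+1)} .
\]
This is the component of weight one of the coaction. As $K_k\to V^{\otimes k}$ is injective, the kernel of that component in a $K$-comodule consists of coinvariants. So the first map of (\ref{restr}) lands in $C_p$, and (\ref{hopfmod}) shows that $\Phi_\Sigma\simeq C_p$.

Forgetting a point of $\Sigma$ concatenates the words on two adjacent arcs, so it induces a face map. Renumbering the arcs cyclically carries the points of $J_p$, one by one, from the last position to the first. Each such move acts by $(-1)^{n-1}c_{V^{\otimes(n-1)},V}$, so the renumbering acts by $\tau$. In particular $C_p$ is stable under $\tau$, which proves the first assertion.

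{\sl Step 3: moving the marked points.} For $p\geq-1$ let $Q_p$ be the manifold of tuples $(z_0,\dots,z_p)$ of distinct points of $S^1$. Let $O_p\subset Y\times Q_p$ be the open set where the divisor contains no $z_i$, and let $O'_p$ be its part over $Y'$. The pair $(O_p,O_p')$ is locally trivial over $Q_p$. For $p\geq0$, Poincar\'e duality and Step 2 show that the intersection homology of a fiber is $C_p$, placed in degree $n$.

Let $G_p$ be the complex of relative intersection chains of the part of $(O_p,O'_p)$ over the contractible set of increasing tuples in $S^1\setminus\{1\}$. Let $\bar G_p$ be the complex of relative intersection chains of the $S^1$-Borel construction of the whole pair, after taking coinvariants under $S_{p+1}$ twisted by the sign. The alternating sum of the maps forgetting one $z_i$ makes $(G_p)_{p\geq0}$ and $(\bar G_p)_{p\geq0}$ double complexes, augmented to $G_{-1}$ and $\bar G_{-1}$. The natural maps $G_p\to\bar G_p$ respect this structure.

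The homology of $G_p$ is $C_p$, with the Hochschild boundary as induced differential. Each component of $Q_p$ is the product of a free $S^1$-orbit and a cell. The group $S_{p+1}$ permutes the components transitively, with the cyclic permutations as stabilizer. So the homology of $\bar G_p$ is the quotient $C_p/(1-(-1)^p\tau)$, which is Connes' complex. Both are concentrated in degree $n$, and we get a commutative square
\[
\begin{CD}
HH_p(C) @>>> IH_{n+p}(Y,Y')\\
@VVV @VVV\\
HC_p(C) @>>> IH^{S^1}_{n+p}(Y,Y').
\end{CD}
\]

Choose $n+1$ points of $S^1\setminus\{1\}$. The sets of divisors avoiding one of them form an open cover of $Y$. Its Mayer-Vietoris complex maps to $G_\bullet$, so the top arrow is onto. Its target is $IH^{n-p}(Y,L_n)$, which has the dimension of its source by (b). So the top arrow is bijective. The right arrow is injective by (\ref{cone}), hence so is the left one. $\qed$

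\subsection{Absence of obstructions}

The passage from degeneration to unobstructedness is the principle of the noncommutative Bogomolov-Tian-Todorov theorems \cite{iwa}, \cite{tu}. Their hypotheses differ from ours, so we give the argument.

\begin{theorem}\label{btt}
There is a weight preserving $L_\infty$-isomorphism from $\fL(K)$ onto the same complex with zero bracket.
\end{theorem}

\pf By the minimal model theorem, it suffices to show that the transferred brackets $l_k$ on $H(\fL(K))$ vanish. Let $k\geq2$ and suppose that $l_j=0$ for $j<k$. Take homogeneous classes $x_1,\dots,x_k$ and let $\T=\C[t_1,\dots,t_k]/(t)^k$. We grade the $t_i$ so that $\zeta=\sum t_ix_i$ has degree one and weight zero.

Then $\zeta$ is a Maurer-Cartan element of the minimal model, and gives one, $\xi$, of $\fL(K)\otimes\T$. The differential $\delta_\xi=\delta+[\xi,\cdot]$ corresponds to $l_k(\zeta,\dots,\zeta,\cdot)/(k-1)!$ on the minimal model. Hence $l_k=0$ will follow if every cocycle of $\fL(K)$ lifts to a cocycle of $\delta_\xi$.

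Let $C$ now denote the normalized complex, with its operators $b$ and $B$. It is finite-dimensional in each weight, and no operator below raises weights. The strictly unital $A_\infty$-structure $m+\xi$ has a Hochschild boundary $b_\xi=b+\mathcal L_\xi$, where $\mathcal L_F$ is the Lie derivative along a cochain $F$. Getzler \cite{get} constructs operators $\iota_F=\iota^0_F+u\iota^1_F$, with $\iota_F^0$ the cap product, such that for suitable sign conventions
\begin{equation}
[b_\xi+uB,\iota_F]=u\mathcal L_F-\iota_{\delta_\xi F} .
\label{getz}
\end{equation}
These operators are sums of composites of rotations and insertions of cochains and units, so they preserve $C$. The identity uses only the $A_\infty$-relations and the properties of rotations listed above, so it holds in $\calc$.

Let $e=\sum t_i\,\partial/\partial t_i$. The Maurer-Cartan equation gives $\delta_\xi(e\xi)=0$. By (\ref{getz}), the operator $\nabla=e+u^{-1}\iota_{e\xi}$ commutes with $b_\xi+uB$ on $C((u))\otimes\T$. It acts as the scalar $j$ on the $j$-th graded piece of the $(t)$-adic filtration. Therefore $\ker\nabla$ is a subcomplex which maps bijectively onto $C((u))$. In particular every cycle of $C((u))$ lifts.

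The perturbation lemma transfers $b_\xi+uB$ to a differential $d'$ on $HH(C)[[u]]\otimes\T$. It vanishes modulo $(t)$. Otherwise its reduction would have a lowest term $u^jd'_j$ with $j\geq1$, and the image of $d'_j$ would die in $HC(C)$, contrary to Proposition \ref{degen}. After inverting $u$, every element of $HH(C)$ lifts to a cycle of $d'$, and these lifts generate the module. So $d'=0$. Setting $u=0$, we find that $(C\otimes\T,b_\xi)$ is homotopy equivalent over $\T$ to $HH(C)\otimes\T$ with zero differential. Hence all cocycles of the dual complex $C^\ast$ lift.

Let $\tilde\varepsilon$ lift the cocycle $C\to C_0=\C$. By (\ref{getz}) at $u=0$, the formulas $1\mapsto\tilde\varepsilon$ and $F\mapsto\pm\tilde\varepsilon\,\iota^0_F$ define a chain map
\[
(\C\oplus\fL(K)[-1])\otimes\T\to C^\ast\otimes\T .
\]
Modulo $(t)$ it is the perfect pairing of $\Hom(\bar K^{\otimes p},\one)$ with $\Hom(\one,\bar K^{\otimes p})$. So it is an isomorphism, and all cocycles of $\fL(K)$ lift. $\qed$

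\begin{corollary}\label{unob}
Let $\fL$ be $\fL^\theta$ or $\fL(\Lambda)$. The bracket of $H(\fL)$ is zero. For any family of cocycles $x_i$, homogeneous in degree, there is a formal Maurer-Cartan element of $\fL$ with linear term $\sum t_ix_i$. Moreover $H(\fL^\theta)\simeq H(\fL(K))$ as graded vector spaces.
\end{corollary}

\pf The theorem applies to $\Lambda$, since $V^\ast$ has trivial twist. For $\fL^\theta$, twist the $L_\infty$-isomorphism of the theorem by $r$. The sums involved are finite, because $r$ has weight one and each degree contains finitely many weights. Twisting does not change the abelian target. So both Lie algebras are $L_\infty$-isomorphic to abelian ones, for which the assertions are clear. $\qed$

Since weights are preserved, we may also regrade $\fL(\Lambda)$ by $p-n-1$, which has the same parity as $n+p-1$. We do so from now on.

\section{The dual complex}

In this section $\calc$ is a spherical fusion category with positive dimensions, and $(V,\theta)$ is a connected calculus with trivial twist. We relate $\fL(\Lambda)$ to $\sH^\ast$.

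\subsection{Expansion at $\theta$}\label{expand}

Let $R$ be the cobar construction of the coalgebra $K$ with zero differential. It is the tensor algebra on the $K_n$, $n\geq1$, placed in homological degree $n-1$. It is dual to the bar construction of $\Lambda$, so that $R_I=\C\oplus\fL(\Lambda)[-1]$. We put
\[
\cala=H(R)=\Ext_\Lambda(\one,\one),\qquad Z=\cala_I .
\]
By \cite[Theorem 3.12]{mpsw}, the cohomology of a braided bialgebra is braided graded commutative. So $\cala$ is a graded commutative algebra in $\calz(\calc)$. By naturality of $c$, the subalgebra $Z$ is graded central.

The algebra $\cala_0$ is the quotient of $T(V)$ by the ideal generated by the image of $I-c_{V,V}$. By (\ref{fg}), every morphism $V\to\one$ extends to an augmentation of $R$ and of $\cala$. For the zero morphism, $\BAR(R)$ is quasi-isomorphic to $K$ with zero differential.

For the augmentation $\theta$, replace the generators $v$ of degree zero by $v-\theta(v)$. The differential acquires the linear term $\pm\partial$ and no constant term. Thus
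\begin{equation}
(R,\theta)\simeq\Cob(K,\partial),\qquad H(\BAR(R,\theta))\simeq H(K,\partial)=\sH^\ast .
\label{shift}
\end{equation}
For $f\in R_I$ let $\sigma'(f)\in K_I$ be its linear term in the new generators. This is a chain map, and by (\ref{shift}) it sends $Z$ to primitive elements of $\sH^\ast$.

\begin{lemma}\label{liemap}
The map $\sigma':\fL(\Lambda)\to K_I$ sends brackets to commutators, up to a global sign.
\end{lemma}

\pf View $\theta$ as a Hochschild 0-cochain $\one\to\Lambda$. The operator $F\mapsto F^\theta=\exp([\theta,\cdot])F$ preserves Gerstenhaber brackets. It inserts $\theta$ in all possible subsets of the arguments. As $\theta$ is primitive, the map $\one\to\bar\Lambda$ is colinear, so $F^\theta$ is again normalized and colinear. Its component with no argument is a multiple of the unit, which has zero bracket with normalized cochains. Hence $F\mapsto F^\theta_1$, the component with one argument, preserves brackets. The colinear endomorphisms of $\Lambda$ form the algebra $K_I$ or its opposite, and $F_1^\theta$ corresponds to $\sigma'(F)$. $\qed$

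\subsection{Finiteness and localization}

The next proof combines a counting argument in the style of Regev \cite{reg} with a trace argument in the style of Linchenko \cite{lin}. It uses two facts about a finitely generated complex algebra with a polynomial identity: its simple modules are finite-dimensional, and its Jacobson radical is nilpotent \cite{row}, \cite{bra}.

\begin{lemma}\label{nil}
Let $Q$ be a quotient of the algebra $\cala_0$ in $\calc$, and let $\fa\subset Q$ be an ideal with $\fa_I=0$. Then $\fa$ is nilpotent.
\end{lemma}

\pf Let $G$ be the direct sum of the simple objects. Right $Q$-modules in $\calc$ are the same as modules over the ordinary algebra $\mathcal R=\Hom(G,G\otimes Q)$ of endomorphisms of $G\otimes Q$. This algebra is generated by the images of $\End(G)$ and $\Hom(G,G\otimes V)$.

We claim that $\mathcal R$ satisfies a polynomial identity. We may assume that $Q=\cala_0$. Let $X\in\calz(\calc)$ be the image of $G^\ast\otimes G$ under the left adjoint of the forgetful functor. Elements $a_1,\dots,a_k$ of $\mathcal R$ correspond to morphisms $\tilde a_i:X\to\cala_0$ of $\calz(\calc)$. By commutativity of $\cala_0$, for each permutation $\pi$ one has
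\[
a_{\pi(1)}\cdots a_{\pi(k)}=\bigl(I_G\otimes m(\tilde a_1\otimes\dots\otimes\tilde a_k)\bigr)\circ w_\pi ,
\]
where $w_\pi\in\Hom(G,G\otimes X^{\otimes k})$ does not depend on the $a_i$. The dimension of this space grows exponentially in $k$. So the $k!$ elements $w_\pi$ are linearly dependent for large $k$, which proves the claim.

A simple $Q$-module $N$ therefore has finite length in $\calc$, and so has the image $Q'$ of $Q$ in $N^\ast\otimes N$. Let $\fa'\subset Q'$ be the image of $\fa$. An idempotent in $\Hom(G,G\otimes\fa')$ acts on $G\otimes Q'$ with trace zero, because its partial trace over $G$ is multiplication by an element of $\fa'_I=0$. Dimensions are positive, so the idempotent is zero.

An ideal without nonzero idempotents in a finite-dimensional algebra is nilpotent. Hence $\Hom(G,G\otimes\fa')$ kills $N$. Thus $\Hom(G,G\otimes\fa)$ lies in the radical of $\mathcal R$ and is nilpotent. Its $k$-th power is $\Hom(G,G\otimes\fa^k)$. $\qed$

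A $Z_0$-module in $\calc$ is called {\sl finite} if its multiplicity spaces are finitely generated. Let $\fm\subset Z_0$ be the kernel of $\theta$, and let $\hat Z_0$ be the completion at $\fm$.

\begin{proposition}\label{local}
$\mathrm{(a)}$ The algebra $Z_0$ is finitely generated and each $\cala_j$ is finite over $Z_0$.\\
$\mathrm{(b)}$ The inclusion $Z\subset\cala$ becomes an isomorphism after localization at $\fm$.\\
$\mathrm{(c)}$ The algebra $\hat Z_0$ is the completion of the polynomial algebra on $V_I$ at the point $\theta$.
\end{proposition}

\pf (a) Let $Z_0^+$ be the part of positive weight. By Lemma \ref{nil}, the algebra $\cala_0/Z_0^+\cala_0$ vanishes in large weights. So $\cala_0$ is finite over $Z_0$, and the ideal $Z_0^+\cala_0$ is generated by finitely many elements of $Z_0^+$. Projecting onto invariants shows that they generate the ideal $Z_0^+$, hence the algebra $Z_0$.

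Suppose that $\cala_i$ is finite for $i<j$. For the zero augmentation, the bar spectral sequence reads
\[
E^2_{p,i}=\Tor^\cala_{p,i}(\one,\one)\Rightarrow K_{p+i}.
\]
The terms with $i<j$ depend only on $\cala/\cala_{\geq j}$, which is finite over the noetherian ring $Z_0$. So they have finite length. Only these terms have differentials into $E_{1,j}$, and no differential leaves it. Hence $E^2_{1,j}$, the object of indecomposables of degree $j$, has finite length. As $Z_0$ is central, $\cala_j$ is finite.

(b) Let $\fa\subset\cala_0$ be the kernel of $\theta$. Lemma \ref{nil}, applied to $\cala_0/\fm\cala_0$, gives $\fa^k\subset\fm\cala_0$ for some $k$. Take $f:X\to\cala_j$ with $X\not\simeq\one$ simple, and let $N$ be the $\cala_0$-bimodule generated by its image. Commutativity and naturality give
\[
m(f\otimes I_V)=m(I_V\otimes f)c_{X,V} .
\]
Modulo $\fa N+N\fa$, this says that $f$ kills the image of (\ref{conn}), which is all of $X$. So $N=\fa N+N\fa$. Iterating $2k$ times gives $N=\fm N$. By (a) and Nakayama's lemma, $N_\fm=0$.

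(c) Divide $\cala_0$ by the ideal generated by the nontrivial isotypic components of $V$. By (b), this does not change the localization at $\fm$. The quotient is commutative and generated by $V_I$, and every linear form on $V_I$ extends to a character of it. So it is the polynomial algebra on $V_I$. $\qed$

Put $\hat Z=\hat Z_0\otimes_{Z_0}Z$. The central subalgebra $Z_0$ acts through $\theta$ on $\Tor^\cala(\one,\one)$ for the augmentation $\theta$. So flat base change to $\hat Z_0$ does not alter this object. By (b), the bar spectral sequence of (\ref{shift}) becomes
\begin{equation}
E^2_{p,i}=\Tor^{\hat Z}_{p,i}(\C,\C)\Rightarrow\sH^\ast_{p+i} .
\label{ss}
\end{equation}

\section{The transgression theorem}

In this section we prove the main result, first for fusion categories and then for the Hopf algebras of \S\ref{calculi}, and we give some applications.

\subsection{Fusion categories}

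\begin{theorem}\label{fusion}
Let $\calc$ be a spherical fusion category with positive dimensions, and let $(V,\theta)$ be a connected calculus with trivial twist. Let $P$ be the space of primitive elements of $\sH$. Then $\sH=\Sym(P)$ as a Hopf algebra, and there is a quasi-isomorphism of graded differential algebras
\[
\Cob\Lambda_I\to\Sym(P[-1]),
\]
where the target has zero differential. The suspension maps the indecomposables of $H(\Cob\Lambda_I)$ bijectively onto $P$.
\end{theorem}

\pf Let $U\subset\sH$ and $U'\subset\sH^\ast$ be the images of $\sigma$ and $\sigma'$. They consist of primitive elements, and $U^1=\sH^1=V_I^\ast$ and $U'_1=V_I$ by (\ref{fg}). The elements of each space commute among themselves, by \S\ref{lie}, Lemma \ref{liemap} and Corollary \ref{unob}. So we have homomorphisms of Hopf algebras
\[
\lambda:\Sym(U)\to\sH,\qquad \lambda':\Sym(U')\to\sH^\ast .
\]
They are injective on primitives, hence injective.

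Lift bases of $U$ and $U'$ to cocycles of $\fL^\theta$ and $\fL(\Lambda)$. Corollary \ref{unob} gives formal Maurer-Cartan elements, which we push forward to $\Lambda_I$ and $K_I$. Their coefficients lie in two free graded commutative algebras $\cals$ and $\cals'$. The generators of $\cals$ are the $(U^m)^\ast$, in homological degree $m-1$, and $\cals$ is completed in the variables of degree zero. The second algebra is $\cals'=\Sym(U'^\ast[-1])$.

These Maurer-Cartan elements are twisting cochains. They therefore define homomorphisms of augmented graded differential algebras
\[
\phi:(R,\theta)\simeq\Cob(K,\partial)\to\cals,\qquad \phi':\Cob\Lambda_I\to\cals' ,
\]
where the targets have zero differential. The induced maps $\Ext_\cals(\C,\C)=\Sym(U)\to\sH$ and $\Ext_{\cals'}(\C,\C)=\Sym(U')\to\sH^\ast$ are multiplicative and are the inclusions on generators. So they are $\lambda$ and $\lambda'$. By Proposition \ref{local}(c), $\phi$ induces a homomorphism $\hat Z\to\cals$ which is bijective in degree zero.

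We prove by induction that $\lambda$ and $\lambda'$ are bijective. This holds in degrees $\leq1$. Let $n\geq2$ and suppose that it holds in degrees $<n$.

{\sl Step 1: every primitive element of $\sH^n$ lies in $U$.} The coalgebra map $\Lambda_I\to\BAR(\cals')$ adjoint to $\phi'$ induces the transpose of $\lambda'$. It maps the spectral sequence
\[
E_2^{p,i}=\Cotor_{\sH}^{p,i}(\C,\C)\Rightarrow H^{p+i}(\Cob\Lambda_I)
\]
to the one for $\BAR(\cals')$. The latter degenerates, since its second page and its abutment are both $\cals'$. On second pages the map is bijective in the rows $i<n$. By induction on the page, it stays injective in these rows and no nonzero differential arrives in them. Hence all of $E_2^{1,n}=P^n$ survives, which means that $P^n=U^n$.

{\sl Step 2: $\lambda$ is bijective in degree $n$.} The elements of $\sH^\ast$ of degree $<n$ lie in the image of $\lambda'$, so they commute. Hence the Hopf subalgebra of $\sH$ generated in degrees $\leq n$ is cocommutative. By the Milnor-Moore theorem it is generated by primitive elements. Step 1 now shows that $\lambda$ is onto in degree $n$.

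{\sl Step 3: $\hat Z\to\cals$ is bijective in degrees $\leq n-1$.} The map $\BAR(\phi)$ induces the transpose of $\lambda$. This is bijective in degrees $\leq n$ and onto in all degrees. So the cone of $\BAR(\phi)$ has no homology in degrees $\leq n+1$. Filter the cone so that its first page is the cone of the map of first pages. By (\ref{ss}), its second page $\tilde E^2$ fits in exact sequences
\[
\tilde E^2_{p+1,i}\to\Tor^{\hat Z}_{p,i}(\C,\C)\to\Tor^{\cals}_{p,i}(\C,\C)\to\tilde E^2_{p,i}\to\Tor^{\hat Z}_{p-1,i}(\C,\C).
\]

Let $1\leq j\leq n-1$ and suppose that $\hat Z\to\cals$ is bijective in degrees $<j$. Then $\tilde E^2$ vanishes in the rows $i<j$ and in the column $p=0$. So $\tilde E^2_{1,j}$ and $\tilde E^2_{2,j}$ survive, and they vanish because $j+2\leq n+1$. Thus $\hat Z\to\cals$ is bijective on the indecomposables $\Tor_{1,j}$.

Since $\hat Z$ is graded commutative and $\cals$ is free over $\cals_0=\hat Z_0$, lifting the generators gives a multiplicative section in degrees $\leq j$. It is onto in degree $j$ by Nakayama's lemma, which applies by Proposition \ref{local}(a). So $\hat Z_j\simeq\cals_j$.

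{\sl Step 4: $\lambda'$ is bijective in degree $n$.} For $f\in Z_{n-1}$, the linear term of $\phi(f)$ is the restriction of $\sigma'(f)$ to $U^n$. By Step 3 every linear form on $U^n$ arises in this way. So $\dim U'_n\geq\dim U^n$, while the dimensions agree in lower degrees by the induction hypothesis. Hence
\[
\dim\Sym(U')_n\geq\dim\Sym(U)^n=\dim\sH^n ,
\]
and the injective map $\lambda'$ is bijective in degree $n$. This completes the induction.

We conclude that $U=P$ and $\sH=\Sym(P)$, and that $U'$ is dual to $P$. The map $\Lambda_I\to\BAR(\cals')$ is a quasi-isomorphism, and by the spectral sequence of Step 1 so is $\phi'$. Finally $\sigma$ maps the indecomposables onto $U=P$, and the dimensions agree in each degree. $\qed$

The proof also gives $\hat Z\simeq\cals$. The generators can be counted as follows. Let $\Tor^K_p(\one,\one)_{I,n}$ be the invariant part of weight $n$. Corollary \ref{unob}, formula (\ref{Lcob}) and \S\ref{geom}(b) give
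\begin{equation}
\dim H^m(\Cob\Lambda_I)=\sum_{n+p=m}\dim\Tor^K_p(\one,\one)_{I,n}=\sum_n\dim IH^{2n-m}(\C^{(n)},L_n).
\label{count}
\end{equation}

\subsection{Semisimple Hopf algebras and quantum groups}

\begin{theorem}\label{main}
Let $\calh$ be a finite-dimensional semisimple complex Hopf algebra, or $U_q(\fg)$ with $\fg$ simple and $q$ transcendental. Let $V$ be a connected calculus, with exterior algebra $\Gamma$ and Weil algebra $W$. Let $P$ be the space of primitive elements of $H(\Gamma)$.\\
$\mathrm{(a)}$ The de Rham cohomology $H(\Gamma)$ is the free graded commutative algebra on $P$.\\
$\mathrm{(b)}$ The basic cohomology $H_B(W)$ is a free graded commutative algebra, with Betti numbers given by $(\ref{count})$.\\
$\mathrm{(c)}$ The Cartan map has image $P$, and its kernel is the square of the augmentation ideal of $H_B(W)$.\\
In particular, the basic cohomology of the Weil algebra $W(\calh)$ of \cite{dvl} is free graded commutative for every semisimple $\calh$.
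\end{theorem}

\pf By (\ref{reduce}) all the assertions concern $\Lambda_I$. In case (A) the modules form a fusion category, spherical for the usual dimensions. The twist of $V$, or its inverse, is $v\mapsto\ad(v^{(2)})v^{(1)}=S(v^{(2)})v^{(1)}v^{(3)}$. It is the identity because $S^2=I$. So Theorem \ref{fusion} applies. The last sentence follows from Proposition \ref{cobar}.

In case (B) fix a bound $N$ on the degrees. In degrees $\leq N$, the complexes involved and their products and coproducts are built from finitely many of the spaces $L_n$. The construction uses only the braid operators, contraction with $\theta$, and the inclusions and projections between $L_a\otimes L_b$ and $L_{a+b}$. The central characters in (\ref{BS}) play no role, since they are trivial on $V$. Each assertion of the theorem in these degrees, including commutativity, is a condition on the ranks of finitely many linear maps built from these data.

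Use Lusztig's integral form over the ring of rational Laurent polynomials in a suitable root of $q$. After inverting one polynomial, the finitely many tensor products of the $M_i$ and $M_i^\ast$ which occur split into Weyl modules. The $L_n$ are then free, and all the data are defined over this ring. After inverting another polynomial, all the kernels, images and cokernels concerned are free. The ranks are then the same for transcendental $q$ and for almost all roots of unity.

Let $\calc_k$ be the fusion category of $\fg$ at level $k$. It is a ribbon category with positive dimensions. For large $k$ the highest weights which occur lie in the alcove. The specialized data are then those of the calculus $\oplus_iM_i^\ast\otimes M_i$ in $\calc_k$. Its twist is trivial, because the twists of the two factors cancel. It remains to make this calculus connected for infinitely many $k$.

The map (\ref{conn}) vanishes exactly when $X$ has trivial double braiding with all the $M_i$. Let $\mathcal D\subset\calc_k$ be the fusion subcategory generated by the $M_i$, and let $\mathcal T$ be its symmetric center. For large $k$, $\mathcal T$ does not contain the adjoint module. Indeed, the double braiding on the highest component of a product of simple modules of highest weights $\mu,\nu\neq0$ is $q^{2(\mu,\nu)}\neq1$.

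By Sawin \cite{saw}, a fusion subcategory of $\calc_k$ with $k\geq3$ either contains all simple objects with highest weight in the root lattice, or consists of invertible objects. The nontrivial invertible objects have highest weights $k\omega$ with $\omega$ fundamental, and twists $\exp(i\pi k(\omega,\omega))$, where long roots have square length 2. So for large and sufficiently divisible $k$, all objects of $\mathcal T$ have trivial twist.

We may then replace $\mathcal D$ by its modularization \cite{bru}. This has positive dimensions and trivial symmetric center, and it is generated by the $M_i$. So the calculus becomes connected. Our finitely many $L_n$ do not change, because no $k\omega$ occurs in the corresponding $V^{\otimes n}$. Theorem \ref{fusion} and (\ref{count}) give the required ranks at these roots of unity, hence at transcendental $q$. $\qed$

\begin{corollary}\label{poly}
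If $\Gamma^n=0$ for large $n$, then $H(\Gamma)$ is an exterior algebra on finitely many generators of odd degrees $2d_i-1$, and $H_B(W)$ is a polynomial algebra on generators of degrees $2d_i$.
\end{corollary}

\pf The algebra $\Sym(P)=H(\Lambda_I)$ is then finite-dimensional, so $P$ is finite-dimensional and odd. $\qed$

\subsection{Applications}

In (\ref{count}) the terms with $p=1$ and $p=2$ count the invariant generators and the invariant relations of $K$. The term with $p=n$ is the dimension $o_n$ of the space of braid invariants in $L_n$. Therefore
\[
\dim H_B^2(W)=o_1,\qquad H^3_B(W)=0,\qquad \dim H_B^4(W)=o_2 .
\]
For example, take $\calh=U_q(\fg)$ and $V=M^\ast\otimes M$, and suppose that $M\otimes M$ has $s$ simple summands, all distinct. Then $o_1=1$ and $o_2=s$. So $P^1$, $P^2$ and $P^3$ have dimensions $1$, $0$ and $s-1$. For the vector representation in types $B$, $C$ and $D$ the Poincar\'e series of $H(\Gamma)$ begins $1+t+2t^3$, in agreement with the computer calculation of \cite{hs}.

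\begin{corollary}\label{sym}
Let $\calh=\C S_N$ and let $V$ be spanned by the transpositions. For $N=3,4,5$ the degrees $d_i$ of Corollary \ref{poly} are
\[
(1,2),\qquad(1,2,2,3),\qquad(1,2,2,3,3,4,4,5).
\]
Thus $H(\Gamma)$ and $H_B(W)$ are isomorphic to the cohomology algebras of the groups $GL_2$, $GL_2\times SL_3$, $GL_4\times SL_5$ and of their classifying spaces.
\end{corollary}

\pf The Nichols algebras $K$ and $\Lambda$ are quadratic and finite-dimensional, with top degrees $4$, $12$ and $40$ \cite{ms}, \cite{ggi}. We first show that the top form is not exact.

The algebra $\Lambda$ is Frobenius, and its differential is the graded commutator with $\theta$, up to sign. The Nakayama automorphism preserves the line $\C\theta$ of invariant 1-forms. So the dual complex is $\Lambda$ with a differential $\omega\mapsto\theta\omega-(-1)^{|\omega|}\kappa\,\omega\theta$, where $\kappa\in\C$. Contraction with the invariant vector dual to $\theta$ is a derivation, and its anticommutator with this differential is $1-\kappa$. The complex is not acyclic, so $\kappa=1$. Hence the top cohomology is dual to $H^0$, and $\sum(2d_i-1)$ is the top degree.

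Here $o_n$ is the number of orbits of $n$-tuples of transpositions under braiding and conjugation. One has $o_1=1$, while $o_2=2$ for $N=3$ and $o_2=3$ for $N=4,5$. This settles $N=3$. It also settles $N=4$, because $12-1-3-3=5$.

For $N=5$, view a tuple as a multigraph. The numbers of vertices and edges of its components, and the cycle type of the product, are invariants of the orbit. They take ten values for $n=4$, so $o_4\geq10$. For $n=3$ there are exactly five orbits, with representatives
\[
(12,12,12),\quad(12,12,34),\quad(12,12,23),\quad(12,23,34),\quad(12,23,45).
\]
As $K$ has no relation of weight four, $\dim H_B^6(W)=5$. Three dimensions are decomposable, so two of the $d_i$ equal 3. Then $H^8_B(W)$ has eight decomposable dimensions, so at least two of the $d_i$ equal 4. The generators found so far contribute $31$ to the sum $40$. The others contribute odd numbers $\geq7$ with total $9$. So there is exactly one more, and it has $d_i=5$. $\qed$

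Now let $G$ be any finite group, and let $X\subset G\setminus\{1\}$ be a generating set stable under conjugation. Take $\calh=\C G$ and $V=\C X$. Let $\overline{\mathrm{Hur}}_n$ be the normalization of $\C^{(n)}$ in the Hurwitz space, the covering of $\Conf_n(\C)$ with fiber $X^n$. By \cite[Corollary 3.3.5]{ks},
\[
\cala_j=\oplus_n\, IH_j(\overline{\mathrm{Hur}}_n),
\]
and $\cala_0$ is the algebra of the monoid of components. The element $w=\prod_{x\in X}x^{|G|}$ of this monoid is central. The {\sl stable intersection homology} of a component is the direct limit under multiplication by $w$ in $\cala$.

\begin{corollary}\label{hur}
Each $\cala_j$ is a finitely generated $\cala_0$-module. The stable intersection homology of every component is isomorphic, as a graded space, to the free graded commutative algebra with $\dim P^m$ generators in degree $m-1$ for each $m\geq2$.
\end{corollary}

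\pf The first assertion follows from Proposition \ref{local}(a). Inverting $w$ turns $\cala_0$ into a group algebra, and $\cala$ into a module graded by that group. Each homogeneous component is then isomorphic to $\C\otimes_{\cala_0}\cala$, taken for the augmentation $\theta$. By Proposition \ref{local}(b) and the isomorphism $\hat Z\simeq\cals$, this is $\C\otimes_{\cals_0}\cals$. $\qed$

For ordinary homology, finite generation is due to Bianchi and Miller \cite{bm}, and the stable value to Landesman and Levy \cite{ll}.

\section{Further comments}

Connectedness cannot be dropped. Take $\calh=\C A_4$ and let $V$ be spanned by the three involutions. Then $\cale$ is quasi-isomorphic to $\C[\mathbb Z/3]\ltimes\wedge V$, and Proposition \ref{cobar} gives $H_B(W)=\C[x,y,z]^{\mathbb Z/3}$, which is not free. The same phenomenon occurs for disconnected Lie groups.

We make no claim for other Hopf algebras, for algebraic values of $q$, or for infinite-dimensional calculi. In particular, for $U_q(\fg)$ our theorem concerns the algebras $W(\calh,V)$, and not the larger algebra built in \cite{dvl} from all multilinear forms on $\calh$.

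It was expected in \cite{dvl} that the cyclic theories of \cite{cm} and \cite{cra} would enter the description of the Weil homomorphism. In our proof a cyclic complex of this kind is the tool which controls the brackets, through Proposition \ref{degen}. An algebraic proof of that proposition would remove intersection cohomology from the argument.

The three groups of Corollary \ref{sym} are, up to isogeny, those of the prehomogeneous vector spaces which parametrize cubic, quartic and quintic rings. Chang \cite{cha} discovered a link between these spaces and Nichols algebras, and for $N=4$ he expressed the invariant cohomology of $K$ through an Igusa zeta function $I_4(q,t)$. His formula gives an independent test of our theorem. By (\ref{count}), the series $\sum_m\dim H_B^{2m}(W)\,t^m$ must equal $I_4(t^{-1},t)$, and this rational function does reduce to
\[
\frac{1}{(1-t)(1-t^2)^2(1-t^3)}\, .
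\]

\end{document}
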